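\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf BOUND STATES AND BINDING REGIONS IN TWO SPATIAL DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On the line, the number $N$ of bound states equals the largest number $P$ of disjoint intervals each of which holds a bound state with Dirichlet conditions at its ends. We prove that in the plane, with connected open sets in place of intervals, $P\le N\le 3P-2$ as soon as there is a bound state. The same potential, with the same strength, enters $N$ and $P$. Nothing is assumed about its symmetry, its sign or its behaviour at infinity. The upper bound is attained for $P=1$ and $P=2$, and has no analogue on three-dimensional manifolds. It yields an explicit bound on $N$ for non-central potentials, a necessary and sufficient condition for semi-classical growth, and Cheeger's inequality for higher eigenvalues with its classical constant. The proof is topological.
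\end{abstract}

\noindent{\large\bf I. Introduction}\\

In one dimension bound states are counted by nodes. This can be stated without reference to a particular solution. The number $N$ of bound states equals the largest number $P$ of disjoint intervals each of which has a bound state when the wave function must vanish at its ends. Indeed, disjoint intervals give orthogonal trial functions, and the $n$-th eigenfunction divides the line into $n$ such intervals. The counting problem is thereby reduced to the question of when there is {\it one} bound state.

Chadan, Khuri, Martin and Wu \cite{CKMW} applied one-dimensional results to central potentials in the plane and obtained a bound on $N$ which is linear in the coupling constant. Without rotational symmetry nodes can no longer be counted. They then replaced the attraction by its supremum over angles, and conjectured a better bound.

Write $V=V^+-V^-$ with $V^\pm\ge0$. In dimension $d\ge3$ the Cwikel--Lieb--Rozenblum inequality \cite{CLR},
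\begin{equation}
N\le B_d\int (V^-)^{d/2}\,d^dx\ ,
\end{equation}
requires no symmetry, but it fails for $d=2$. Substitutes were found by Solomyak \cite{Sol}, by Grigor'yan and Nadirashvili \cite{GN}, and by Shargorodsky \cite{Sha}, who proved the conjecture of Ref.~\cite{CKMW} up to the values of the constants. For central attractive potentials, Laptev and Solomyak \cite{LS1} found the exact condition for $N(gV)=O(g)$ as $g\to\infty$. The non-central case is listed as open in Refs.~\cite{LS2,LRS}.

These estimates lose two things which the counting of nodes keeps. They ignore $V^+$, and they do not resolve the strength of the potential. A constant factor in the strength can be decisive: the tail $-\mu/(4r^2\ln^2r)$ has finitely many bound states for $\mu<1$ and infinitely many for $\mu>1$ \cite{CKMW}. We show here that the reduction to one bound state survives in the plane with neither loss.

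Let $\Omega$ be the plane or any open subset of it. Let $V$ be real and locally integrable in $\Omega$. It may also be a real Radon measure, so that delta shells are allowed. For real $u\in C_0^\infty(\Omega)$ put
\begin{equation}
q(u)=\int|\nabla u|^2\,d^2x+\int V u^2\,d^2x\ .
\end{equation}
We define $N$ as the supremum of the dimensions of subspaces on which $q$ is negative definite. By the min-max principle this is the number of bound states whenever $q$ defines an operator with discrete negative spectrum. A {\it region} is a connected open set. We say that a region $D\subset\Omega$ {\it binds} if $q(u)<0$ for some $u\in C_0^\infty(D)$, and we call $P$ the supremum of the number of pairwise disjoint binding regions. Our main result is the following.

\medskip
\noindent{\it For every $\Omega$ and every $V$, either $N=P=0$, or}
\begin{equation}\label{main}
P\le N\le 3P-2\ ,
\end{equation}
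{\it infinite values being allowed. The same holds if $|\nabla u|^2$ is replaced by $\sum a_{ij}(x)\,\partial_iu\,\partial_ju$, with $a$ continuous and positive definite.}
\medskip

The first inequality is elementary. It underlies the lower bounds of Grigor'yan, Netrusov and Yau \cite{GNY} and the theory of spectral minimal partitions \cite{HHT}. The second one says that the bound states of a planar system can always be separated in space, at the price of losing at most two thirds of them. It cannot be read off from a single eigenfunction, since a highly excited state may have only two nodal domains.

The closest earlier result we know is that of Lee, Oveis Gharan and Trevisan \cite{LOT}. For the Laplacian of a planar graph they construct $k$ disjointly supported functions whose energies are at most a constant times the $2k$-th eigenvalue. The constant multiplies the energy there, whereas in (\ref{main}) it multiplies only the number of states. The bounds of Cheng and Nadirashvili \cite{CN} on the degeneracy of a single level are also related, and on the sphere they follow from (\ref{main}). The use of the Borsuk--Ulam theorem on nodal domains goes back to S\'evennec \cite{Sev} and to Otal and Rosas \cite{OR}. Linear spaces of functions with connected positive set were studied on graphs in Ref.~\cite{HLS}.

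In section II we give examples which show how far (\ref{main}) is optimal. Section III contains the proof. In section IV we derive bounds for non-central potentials and for the energies of excited states.

Two steps of the proof are postponed. Appendix I establishes the properties of a family of discs attached to a region, and Appendix II shows how to choose such discs continuously. In Appendix III we treat lattices and planar graphs. Appendix IV deals with degenerate levels and with three dimensions.\\

\noindent{\large\bf II. Examples with more bound states than binding regions}\\

Take $\Omega=\mathbb R^2$ and
\begin{equation}
V(x)=-\frac{4g}{(1+|x|^2)^2}\ .
\end{equation}
Stereographic projection turns $q$ into $\int(|\nabla u|^2-gu^2)$ on the unit sphere. The missing pole has zero capacity, so that
\begin{equation}
N=\sum_{\ell(\ell+1)<g}(2\ell+1)\ .
\end{equation}
If a region binds, then by symmetrization \cite{Spe} the spherical cap of the same area has lowest Dirichlet eigenvalue below $g$. This eigenvalue is a continuous and strictly decreasing function of the area.

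For the hemisphere it equals 2. Hence, for $g$ slightly above 2, a binding region covers more than one third of the sphere. Two hemispheres bind, and therefore
\begin{equation}\label{ex1}
P=2\ ,\qquad N=4\ .
\end{equation}
This is equality in (\ref{main}). Equality also holds whenever $P=1$.

The cap $\cos\theta>1/\sqrt3$ has the positive eigenfunction $3\cos^2\theta-1$, with eigenvalue 6. It covers the fraction $(1-1/\sqrt3)/2>1/5$ of the sphere. The four nodal domains of the harmonic $\sin^2\theta\,\sin2\varphi$ also have lowest eigenvalue 6. So for $g$ slightly above 6,
\begin{equation}
P=4\ ,\qquad N=9\ .
\end{equation}
The nine states survive in a large enough disc. Taking for $\Omega$ a disjoint union of $k$ such discs, each with its copy of $V$, we get $N=9k$ and $P\le4k$. The coefficient 3 in (\ref{main}) can thus not be replaced by a number below $9/4$, whatever the additive constant.

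The dimension is essential. We show in Appendix IV that on the three-dimensional sphere, with a suitable metric and a constant potential, $N$ can be arbitrarily large while $P\le2$.\\

\noindent{\large\bf III. A bound on the number of bound states by the number of binding regions}\\

Functions with disjoint supports are orthogonal for $q$, so $P\le N$. To prove the other inequality we first remove the Schr\"odinger operator from the problem.

A {\it nodal domain} of a continuous function $u$ is a connected component of $\{u>0\}$ or of $\{u<0\}$. Suppose that a family of non-empty compact subsets of the plane is given. We call its members {\it marks}, and we call a nodal domain {\it marked} if it contains a mark. We shall prove:

\medskip
\noindent(A) {\it Let $\mathcal E$ be a real vector space, of finite dimension $n\ge1$, of continuous functions with compact support in the plane. If every non-zero $u\in\mathcal E$ has at least one and at most $P$ marked nodal domains, then $n\le3P-2$.}
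\medskip

In particular, if all points are marks, we find that any such space contains a function with at least $(n+2)/3$ nodal domains.

Let us check that (A) implies (\ref{main}). We may assume $P<\infty$. Take as marks the supports of all $u\in C_0^\infty(\Omega)$ with $q(u)<0$, and as $\mathcal E$ any finite-dimensional subspace on which $q$ is negative definite. The marked nodal domains of $u\in\mathcal E$ are disjoint binding regions, so there are at most $P$ of them.

To see that there is at least one when $u\ne0$, put
\begin{equation}
u_\varepsilon={\rm sgn}(u)\,\max(|u|-\varepsilon,0)\ .
\end{equation}
The kinetic energy of $u_\varepsilon$ does not exceed that of $u$, and $u_\varepsilon\to u$ uniformly. Hence $q(u_\varepsilon)<0$ for small $\varepsilon$. The support of $u_\varepsilon$ is a compact subset of $\{u\neq0\}$ and meets only finitely many nodal domains. Now $q(u_\varepsilon)$ is the sum of the energies of the restrictions to these domains, so one restriction has negative energy. It is a Lipschitz function with compact support in its nodal domain. Mollifying it, we obtain a mark in that domain.

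Thus (A) gives $\dim\mathcal E\le3P-2$, which proves (\ref{main}). The argument is unchanged for variable coefficients $a_{ij}$.

We now turn to (A). We would like to represent each marked nodal domain by a signed point, depending continuously on $u$. The obstacle is that a domain may have holes, with other domains inside them, and a point cannot in general be chosen continuously in a family of rings. We avoid this by using discs instead of points.

Identify the disc of centre $x=(x_1,x_2)$ and radius $t>0$ with the point $p=(x_1,x_2,t)$ of a half-space. For a bounded region $D$, let $\widetilde D$ be $D$ with its holes filled in; the precise definition is in Appendix I. Let
\begin{equation}\label{K}
K(D)=\big\{(x,t):\ x\in\widetilde D\ ,\ \ {\rm dist}(x,D)<t<{\rm dist}(x,\mathbb R^2\setminus\widetilde D)\big\}\ .
\end{equation}
These are the discs which meet $D$ and whose closure lies in $\widetilde D$. We prove in Appendix I that:
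\begin{itemize}
\item[(a)] $K(D)$ is non-empty, open and contractible;
\item[(b)] if $D$ and $D'$ are disjoint, so are $K(D)$ and $K(D')$;
\item[(c)] for each compact $Q\subset K(D)$ there is a compact $L\subset D$ such that $Q\subset K(D')$ for all bounded regions $D'\supset L$.
\end{itemize}

A {\it charge} is a pair $(c,p)$, with $c$ a non-zero real number and $p$ a point of the half-space. A {\it configuration} is an unordered list of at least one and at most $P$ charges, in which two charges of opposite signs never have the same position. Charges of the same sign may have the same position. They are then kept as separate entries and are {\it not} added.

To define a distance, we represent $(c,p)$ by the vector $(c,cp)\in\mathbb R^4$ and complete each list to $P$ entries by zero vectors. The distance between two lists is the largest distance between corresponding entries, minimized over permutations. A charge can therefore disappear continuously. We call this metric space $X$, and write $-\xi$ for the configuration $\xi$ with all signs reversed.

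Let $S$ be the unit sphere of $\mathcal E$ for some Euclidean norm. By (a) and (b), each $u\in S$ determines between 1 and $P$ disjoint contractible sets $K(D)$, one for each marked nodal domain. In Appendix II we place charges in these sets, with the sign of $u$ on $D$, and obtain a continuous map
\begin{equation}\label{F}
F:S\to X\ ,\qquad F(-u)=-F(u)\ .
\end{equation}

It remains to show that (\ref{F}) is impossible for $n>3P-2$. We sort the charges by their coordinates, as in the cell decomposition of configuration spaces of Fox and Neuwirth \cite{FN}. In a configuration $\xi$, call {\it leading} the charges for which $|c|$ is largest. Let $\ell$ be their number. Let $\ell_1$ be the number of distinct values of $x_1$ among them, and $\ell_2$ the number of distinct values of $(x_1,x_2)$. Put
\begin{equation}\label{d}
d(\xi)=(\ell-1)+(\ell-\ell_1)+(\ell-\ell_2)\ ,\qquad 0\le d(\xi)\le3P-3\ .
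\end{equation}
Let $\epsilon(\xi)$ be the sign of a leading charge whose position $(x_1,x_2,t)$ comes first in lexicographic order. This is well defined, since charges with the same position have the same sign. Clearly $d(-\xi)=d(\xi)$ and $\epsilon(-\xi)=-\epsilon(\xi)$. We claim that
\begin{equation}\label{loc}
\epsilon(\xi')=\epsilon(\xi)\quad\hbox{if $\xi'$ is close enough to $\xi$ and $d(\xi')=d(\xi)$.}
\end{equation}

Indeed, match the entries of $\xi'$ with those of $\xi$. Each leading charge of $\xi'$ is matched with a leading charge of $\xi$, of the same sign and at a nearby position. Coordinates of leading charges which differ in $\xi$ still differ in $\xi'$, in the same order. In passing from $\xi$ to $\xi'$ we can therefore only lose leading charges and break coincidences, and none of the three terms in (\ref{d}) can increase.

If $d(\xi')=d(\xi)$, all three terms are unchanged. The leading charges then correspond one to one, with the same coincidences in $x_1$ and in $(x_1,x_2)$. Two leading charges of opposite signs have different positions in $\xi$. The first coordinate in which they differ is the same in $\xi'$, and so is the sign of the difference. Their lexicographic order is thus preserved, which proves (\ref{loc}).

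For $j=0,\dots,3P-3$, let $S_j^\pm$ be the set of $u\in S$ with $d(F(u))=j$ and $\epsilon(F(u))=\pm1$. These sets cover $S$, and $S_j^-=-S_j^+$. By (\ref{loc}), each point of $S_j^\pm$ is at a positive distance from $S_j^\mp$. Define
\begin{equation}
\phi_j(u)={\rm dist}(u,S_j^-)-{\rm dist}(u,S_j^+)\ ,
\end{equation}
with $\phi_j=0$ if the two sets are empty. The function $\phi_j$ is continuous and odd, and does not vanish on $S_j^+\cup S_j^-$. So we have $3P-2$ odd continuous functions without a common zero on a sphere of dimension $n-1$. By the Borsuk--Ulam theorem, $n-1<3P-2$. This proves (A), and hence (\ref{main}).\\

\noindent{\large\bf IV. Bounds for non-central potentials and for excited states}\\

By (\ref{main}), a necessary condition for one region to bind gives an upper bound on $N$, and a sufficient condition gives a lower bound.

We begin with an explicit bound in the whole plane, for locally integrable $V$. Fix $R>0$ and set
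\begin{equation}
d\sigma=\frac{R^2\,d^2x}{\pi(R^2+|x|^2)^2}\ ,\qquad w(x)=\frac{\pi(R^2+|x|^2)^2}{R^2}\,V^-(x)\ .
\end{equation}
Then $\sigma$ is the normalized area on the sphere, and $V^-d^2x=w\,d\sigma$. A star will denote the decreasing rearrangement with respect to $\sigma$, a function on $(0,1)$. We shall show that
\begin{equation}\label{expl}
N\le1+\frac{3}{4\pi}\int_0^1w^*(s)\,\ln\Big(\frac2s-1\Big)\,ds\ .
\end{equation}

Consider $k$ disjoint binding regions. All but at most one of them have $a=\sigma(D)\le1/2$. In such a region choose $u$ with $q(u)<0$ and $\int|\nabla u|^2d^2x=4\pi$, so that $\int wu^2d\sigma>4\pi$. The function $v=|u|^*$ vanishes for $s\ge a$, and spherical symmetrization \cite{Spe} gives
\begin{equation}
\int_0^a s(1-s)\,v'(s)^2\,ds\le1\ .
\end{equation}
By the Schwarz inequality, $v(s)^2\le\ln\frac{a(1-s)}{s(1-a)}$ for $s<a$. Hence, for $t\ge0$,
\begin{equation}
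\sigma\{u^2>t\}\le\frac{a}{a+(1-a)e^t}\le\frac{2a}{1+e^t}\ .
\end{equation}
Let $\rho$ be the sum of the functions $u^2$ over these regions. Their supports are disjoint and the numbers $a$ add up to at most 1. Thus $\sigma\{\rho>t\}\le2/(1+e^t)$, that is, $\rho^*(s)\le\ln(2/s-1)$. The rearrangement inequality now gives
\begin{equation}
4\pi(k-1)\le\int w\rho\,d\sigma\le\int_0^1w^*(s)\,\ln\Big(\frac2s-1\Big)\,ds\ ,
\end{equation}
and (\ref{expl}) follows from $N\le1+3(P-1)$.

The integral in (\ref{expl}) is linear in the coupling constant. It converges if $\int V^-[\ln(2+|x|)+\ln(2+V^-)]\,d^2x<\infty$. This is a bound of the kind conjectured in Ref.~\cite{CKMW} and proved in Ref.~\cite{Sha}, now with explicit constants. We do not claim that these constants are optimal.

For attractive potentials, $V=-\mu$ with $\mu\ge0$, we also get a two-sided bound by capacities. For a compact subset $C$ of a region $D$, let ${\rm cap}(C,D)$ be the infimum of $\int|\nabla u|^2$ over $u\in C_0^\infty(D)$ with $u\ge1$ on $C$. Let $M(\mu)$ be the supremum of the number of pairs $(C,D)$, with disjoint regions $D$, such that $\mu(C)>{\rm cap}(C,D)$. The region of such a pair obviously binds. Conversely, Maz'ya's inequality \cite{Maz} states that $D$ does not bind if $4\mu(C)\le{\rm cap}(C,D)$ for all compact $C\subset D$. Therefore, if $N\ge1$,
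\begin{equation}
M(\mu)\le N\le3M(4\mu)-2\ .
\end{equation}
In particular, $N(gV)=O(g)$ {\it if and only if} $M(g\mu)=O(g)$. For a potential of either sign, (\ref{main}) gives the same statement with $P(gV)$ in place of $M(g\mu)$.

Next we consider energies. Suppose that $q$ is bounded below in $L^2$, and let $E_1\le E_2\le\cdots$ be its min-max values. Let $E_1(D)$ be the lowest Dirichlet energy in $D$, and define the optimal partition energy \cite{HHT}
\begin{equation}
\mathcal L_k=\inf_{D_1,\dots,D_k\ {\rm disjoint}}\ \max_i\ E_1(D_i)\ .
\end{equation}
If $E>E_{3k-4}$, the potential $V-E$ has $N\ge3k-4$. By (\ref{main}) it has $P\ge k-2/3$, and hence $P\ge k$. It follows that
\begin{equation}\label{part}
E_k\le\mathcal L_k\le E_{3k-4}\ ,\qquad k\ge2\ .
\end{equation}
For $k=2$ this is the known identity $\mathcal L_2=E_2$. For $k=3$, example (\ref{ex1}) shows that $E_5$ cannot be replaced by $E_4$.

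Since variable coefficients are allowed and a point has zero capacity, (\ref{main}) and (\ref{part}) also hold on a two-dimensional sphere with any smooth metric and smooth potential. Take $V=0$, on such a sphere or in a plane domain with Dirichlet conditions. Let $h_k$ be the infimum, over $k$ disjoint relatively compact smooth open subsets, of the largest ratio of perimeter to area. Cheeger's inequality \cite{Che} states that $E_1(D)$ is at least one quarter of the square of the infimum of this ratio over such subsets of $D$. Combined with (\ref{part}), it gives
\begin{equation}\label{cheeger}
E_{3k-4}\ge\frac14\,h_k^2\ ,\qquad k\ge2\ .
\end{equation}
The constant is the classical one, for every $k$.

We have not determined the best coefficient of $P$ in (\ref{main}) for large $P$. By section II it lies between $9/4$ and $3$.\\

\begin{center}{\large\bf Appendix I}\\[2mm]
{\large\bf The discs attached to a region}\end{center}

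For a compact set $L$, let $\widehat L$ be the union of $L$ and of the bounded components of its complement. Then $\widehat L$ increases with $L$, and its complement is connected and unbounded. For a bounded region $D$ we define
$$\widetilde D=\bigcup\big\{\widehat L:\ L\subset D\ \hbox{compact}\big\}\ .\eqno({\rm I}.1)$$
If $L$ lies in the interior of $L'$, then $\widehat L$ lies in the interior of $\widehat{L'}$. Hence $\widetilde D$ is open, and each of its compact subsets lies in a single $\widehat L$.

The set $\widetilde D$ is bounded. It is connected, because each bounded component of $\mathbb R^2\setminus L$ has its boundary in $L\subset D$. A closed curve in $\widetilde D$ lies in some $\widehat L$. It therefore has winding number zero about every point outside $\widehat L$, and in particular about every point outside $\widetilde D$. A plane region with this property is homeomorphic to a disc (\cite{Rud}, Theorem 13.11).

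To prove (a), take $x\in\widetilde D$, say $x\in\widehat L$, and let $y$ be a nearest point outside $\widetilde D$. Since $y\notin\widehat L$, the segment from $x$ to $y$ meets $L$ at a point other than $y$. Thus
$${\rm dist}(x,D)<{\rm dist}(x,\mathbb R^2\setminus\widetilde D)\ ,\qquad x\in\widetilde D\ .\eqno({\rm I}.2)$$
Both sides are continuous in $x$. So the set (\ref{K}) is open and homeomorphic to $\widetilde D\times(0,1)$, which is contractible.

To prove (b), suppose that $D\cap D'=\emptyset$ and that some disc belongs to both $K(D)$ and $K(D')$. This disc meets $D$ and lies in $\widetilde{D'}$. Hence $D$ meets $\widehat{L'}$ for some compact $L'\subset D'$. Being connected and disjoint from $L'$, the region $D$ lies in a bounded component of the complement of $L'$. Consequently
$$\sup_{x\in D}|x|\le\max_{x\in L'}|x|<\sup_{x\in D'}|x|\ ,\eqno({\rm I}.3)$$
the last inequality being strict because $D'$ is open. Exchanging $D$ and $D'$ gives a contradiction.

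To prove (c), note that the union of the closed discs belonging to $Q$ is a compact subset of $\widetilde D$. It lies in $\widehat L$ for some compact $L\subset D$. The open sets $\{(x,t):|x-y|<t\}$, with $y\in D$, cover $Q$. Choose a finite subcover and add the corresponding points $y$ to $L$. If $D'\supset L$, every disc of $Q$ then meets $D'$ and has its closure in $\widetilde{D'}$, so $Q\subset K(D')$.\\

\begin{center}{\large\bf Appendix II}\\[2mm]
{\large\bf Continuous choice of the charges}\end{center}

We construct the map (\ref{F}) by extension over the simplices of a triangulation. This is the usual method for selections from contractible sets \cite{Usp}, and we give the details.

For $u\in S$, let $K_+(u)$ be the union of the sets $K(D)$ over the marked nodal domains where $u>0$, and put $K_-(u)=K_+(-u)$. By (b), these two sets are disjoint. A pair $Q=(Q_+,Q_-)$ of compact sets, not both empty, is {\it admissible} for $u$ if $Q_\pm\subset K_\pm(u)$. Every $u$ has an admissible pair. Let $X(Q)\subset X$ consist of the configurations with positive charges in $Q_+$ and negative charges in $Q_-$. We need two facts.

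\medskip
\noindent(i) {\it A pair admissible for $u$ is admissible for all $u'$ near $u$.}
\medskip

Indeed, $Q_+$ splits into finitely many compact parts, each in one $K(D)$. For each part take $L\subset D$ as in (c), and enlarge it to a compact connected subset of $D$ which contains a mark. For $u'$ near $u$ we have $u'>0$ on $L$. So $L$ lies in a marked nodal domain $D'$ of $u'$, and (c) applies. The same holds for $Q_-$.

\medskip
\noindent(ii) {\it If $Q$ is admissible for $u$, there is a pair $Q'\supset Q$, admissible for $u$, such that $X(Q)$ can be contracted to a point inside $X(Q')$.}
\medskip

Let $D_1,\dots,D_k$ be the marked nodal domains of $u$. By (a), each $K(D_i)$ can be contracted within itself to a point $p_i$. Let $Q'$ consist of the points $p_i$ and of the paths followed by the points of $Q$, each with the sign of its domain. These sets are compact. We deform $X(Q)$ in three stages.

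First move every charge along its path, keeping $c$ fixed. Positions stay bounded, so this is continuous also where a charge disappears. All charges now sit at the points $p_i$.

Next list the values of $|c|$ at each $p_i$ in decreasing order, completed by zeros. These numbers depend continuously on the configuration. Keep the first one, $a_i$, and let the others decrease linearly to zero.

Finally move the non-zero vector $(a_1,\dots,a_k)$ linearly to $(1,\dots,1)$. At no time is the configuration empty, and it never has more than $P$ charges, {\it because} $k\le P$. This proves (ii).

We now construct finite families $\mathcal U_0,\dots,\mathcal U_{n-1}$ of couples $(U,Q)$, with the following properties.
\begin{itemize}
\item[1.] $U$ is a closed subset of $S$, and $Q$ is admissible for all $u\in U$.
\item[2.] In each family the interiors of the sets $U$ cover $S$.
\item[3.] Together with $(U,(Q_+,Q_-))$, each family contains $(-U,(Q_-,Q_+))$.
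\item[4.] If $(U,Q)\in\mathcal U_m$ with $m\ge1$, let $Q^\flat$ be the union of the pairs $Q'$ over all $(U',Q')\in\mathcal U_0\cup\dots\cup\mathcal U_{m-1}$ with $U'\cap U\ne\emptyset$. Then $Q^\flat\subset Q$, and $X(Q^\flat)$ can be contracted to a point inside $X(Q)$.
\end{itemize}

The family $\mathcal U_0$ exists by (i) and compactness. Suppose that the families of index less than $m$ are given, and let $u\in S$. The union of the pairs $Q'$ over the earlier couples with $u\in U'$ is admissible for $u$. Enlarge it by (ii) to a pair $Q_u$. Choose a closed ball $U_u$ around $u$ on which $Q_u$ is admissible, and which misses every earlier $U'$ not containing $u$. Finitely many of these balls cover $S$ with their interiors. The corresponding couples and their reflections form $\mathcal U_m$.

Take a triangulation of $S$, symmetric under $u\to-u$, so fine that each simplex lies in some $U$ of each family. To each simplex $\Sigma$ of dimension $m$ assign a couple $(U_\Sigma,Q_\Sigma)\in\mathcal U_m$ with $\Sigma\subset U_\Sigma$, giving reflected couples to opposite simplices. We define $F$ by induction on $m$ so that
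$$F(\Sigma)\subset X(Q_\Sigma)\ .\eqno({\rm II}.1)$$
At each step we treat one simplex of each opposite pair, and define $F$ on the other by $F(-u)=-F(u)$.

At a vertex any element of $X(Q_\Sigma)$ will do. If $m\ge1$ and $T$ is a proper face of $\Sigma$, then $U_T$ meets $U_\Sigma$, since both contain $T$. Hence $F$ maps the boundary of $\Sigma$ into $X(Q_\Sigma^\flat)$. By property 4 it extends continuously to $\Sigma$, with values in $X(Q_\Sigma)$. At $m=n-1$ we have the map (\ref{F}).\\

\begin{center}{\large\bf Appendix III}\\[2mm]
{\large\bf Lattices and planar graphs}\end{center}

Let $H$ be a real symmetric matrix indexed by the vertices of a finite planar graph. Suppose that $H_{ij}\le0$ for adjacent vertices, and $H_{ij}=0$ for distinct non-adjacent ones. The diagonal is arbitrary. A set of vertices binds if it supports a vector $u$ with $\langle u,Hu\rangle<0$. Let $P$ be the largest number of disjoint binding sets, and $N\ge1$ the number of negative eigenvalues. Then
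$$N\le3P-2\ .\eqno({\rm III}.1)$$

To see this, draw the graph in the plane. Interpolate each basis vector linearly along the edges, and extend it to a continuous function with compact support. By linearity every vector becomes such a function. Take the binding sets as marks, and the negative spectral subspace as $\mathcal E$.

For $0\ne u\in\mathcal E$, split $u$ into its restrictions to the connected components of the subgraphs $\{u>0\}$ and $\{u<0\}$. An edge between different components joins vertices of opposite signs, so that $H_{ij}u_iu_j\ge0$. The sum of the energies of the restrictions is therefore negative, and one component binds. That component lies in a single nodal domain of the extended function. Distinct marked nodal domains contain disjoint binding sets, so (A) applies. Passing to the limit of large boxes, we obtain (III.1) for any potential on the lattice $\mathbb Z^2$.

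Let $0=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the normalized Laplacian of a weighted planar graph with at least $3k-4$ vertices. The expansion of a set of vertices is the weight of the edges leaving it, divided by the sum of its weighted degrees. Let $\rho_k$ be the minimum, over $k$ disjoint non-empty sets, of the largest expansion. The support of a vector with Rayleigh quotient $\lambda$ contains a set of expansion at most $\sqrt{2\lambda}$ (the Dirichlet form of Cheeger's inequality, see \cite{LOT}). As in (\ref{cheeger}), we obtain
$$\rho_k\le\sqrt{2\lambda_{3k-4}}\ ,\qquad k\ge2\ .\eqno({\rm III}.2)$$
The bound $\rho_k\le C\sqrt{\lambda_{2k}}$ of Ref.~\cite{LOT} has a smaller index for large $k$, but an unspecified constant.\\

\begin{center}{\large\bf Appendix IV}\\[2mm]
{\large\bf Degenerate levels, and three dimensions}\end{center}

Consider $-\Delta+V$ on a closed connected Riemannian manifold of any dimension, with smooth metric and potential. Suppose that the level $E_k=\dots=E_{k+m-1}$ is $m$ times degenerate. For the potential $V-E_k-\varepsilon$, with $\varepsilon>0$ small enough, we have
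$$N\ge k+m-1\ ,\qquad P\le k\ .\eqno({\rm IV}.1)$$

The first inequality is clear. If the second failed along a sequence $\varepsilon\to0$, we would have $k+1$ normalized functions with disjoint supports and energies below $E_k+\varepsilon$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to normalized functions $u_1,\dots,u_{k+1}$ with energies at most $E_k$. These satisfy $u_iu_j=0$ almost everywhere for $i\ne j$. The gradient of a function vanishes almost everywhere on its zero set, so the $u_i$ are also orthogonal for the energy.

Some non-zero combination of $u_1,\dots,u_k$ is orthogonal to the first $k-1$ eigenfunctions. Its Rayleigh quotient is at most $E_k$, so it is an eigenfunction. But it vanishes on the set $\{u_{k+1}\ne0\}$, which has positive measure. This contradicts unique continuation and proves (IV.1).

On the two-dimensional sphere, (\ref{main}) and (IV.1) give $k+m-1\le3k-2$, that is,
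$$m\le2k-1\ .\eqno({\rm IV}.2)$$
This is the bound of Nadirashvili, due to Cheng for $k=2$ \cite{CN}.

On the three-dimensional sphere, Colin de Verdi\`ere \cite{CdV} has shown that for every $m$ there is a metric for which the first non-zero eigenvalue of the Laplacian has multiplicity $m$. With $k=2$, (IV.1) then gives $N\ge m+1$ and $P\le2$. No bound on $N$ in terms of $P$ alone can hold there.

\end{document}
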